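\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{pdfborder=0 0 0}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Xsp}{\mathcal{X}^{s,p}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\mathrm{aff}}

\begin{document}

\title{A short proof of the fractional Korn inequalities\\ on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mengesha and Scott recently proved a fractional Korn inequality in $W^{s,p}$ on
bounded Lipschitz domains. Its constant is independent of $s\in(0,1)$ when
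$1<p<\infty$, and is of order $(1-s)^{-1}$ when $p\in\{1,\infty\}$. We give a short
proof of both statements. One integration by parts writes any integrable vector field
as an affine map plus an explicit integral of its projected differences. The formula
holds up to the boundary, and it replaces the compactness, chaining and gluing
arguments of the original proof.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note gives a short proof of the fractional Korn inequalities of Mengesha and Scott
\cite{MS}, with the same dependence of the constants on the order of differentiability.
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded Lipschitz domain: a bounded
connected open set which, near each boundary point and in suitable orthonormal
coordinates, is the region above a Lipschitz graph. We write $\|\cdot\|_p$ for the norm
of $L^p(\Omega)$.

The symmetric gradient $e(v)=\frac12(\nabla v+\nabla v^\top)$ vanishes exactly on the
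infinitesimal rigid motions
\[
 \cR:=\{\psi(x)=Ax+b \,:\, A^\top=-A,\ b\in\R^n\},\qquad \|\psi\|_{\aff}:=|A|+|b|.
\]
The classical Korn inequality (see, for example, \cite{DRS}) makes this quantitative.
For $1<p<\infty$,
\begin{equation}\label{eq:Korn}
 \inf_{\psi\in\cR}\|v-\psi\|_{W^{1,p}(\Omega)}\le C(n,p,\Omega)\,\|e(v)\|_p
 \qquad\text{for all } v\in W^{1,p}(\Omega;\R^n).
\end{equation}

In nonlocal elasticity the role of the strain is played by the projected difference
\[
 S(x,y):=\big(u(x)-u(y)\big)\cdot(x-y),
\]
which does not change when an element of $\cR$ is added to $u$. For $s\in(0,1)$ and
$1\le p<\infty$, the two seminorms to be compared are
\[
 [u]_{\Wsp}^p:=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd y\dd x,
 \qquad
 [u]_{\Xsp}^p:=\int_\Omega\int_\Omega\frac{|S(x,y)|^p}{|x-y|^{n+p+sp}}\dd y\dd x .
\]
For $p=\infty$ they are the essential suprema over $\Omega\times\Omega$ of
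$|u(x)-u(y)|/|x-y|^s$ and of $|S(x,y)|/|x-y|^{1+s}$. These are ordinary suprema if $u$ is
continuous. The spaces $\Wsp(\Omega;\R^n)$ and $\Xsp(\Omega)$ consist of the fields in
$L^p(\Omega;\R^n)$ with finite seminorm, and are normed by adding $\|u\|_p$ to it.

\subsection{Statement of main results}

In Section~\ref{sec:formula} we define a linear projection $\Pi$ of $L^1(\Omega;\R^n)$
onto $\cR$. It does not depend on $s$ or $p$, and it satisfies
\begin{equation}\label{eq:Pibound}
 \|\Pi[u]\|_{\aff}\le C(n,p,\Omega)\,\|u\|_p,\qquad 1\le p\le\infty .
\end{equation}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
Let $1<p<\infty$. There is a constant $C=C(n,p,\Omega)$ such that, for all $s\in(0,1)$
and all $u\in L^p(\Omega;\R^n)$,
\begin{equation}\label{eq:main}
 (1-s)^{-1}\|u-\Pi[u]\|_p^p+[u-\Pi[u]]_{\Wsp}^p\le C\,[u]_{\Xsp}^p .
\end{equation}
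In particular,
$\inf_{\psi\in\cR}\big((1-s)^{-1}\|u-\psi\|_p^p+[u-\psi]_{\Wsp}^p\big)\le C[u]_{\Xsp}^p$.
\end{theorem}

At the cost of a factor $1-s$, the same estimates cover every exponent. The cases $p=1$
and $p=\infty$ of the next statement are \cite[Theorem 1.2]{MS}, where the $p$th powers
are to be omitted if $p=\infty$.

\begin{theorem}\label{thm:end}
Let $1\le p\le\infty$. There is a constant $C=C(n,p,\Omega)$ such that, for all
$s\in(0,1)$ and all $u\in L^p(\Omega;\R^n)$,
\begin{equation}\label{eq:end}
 \|u-\Pi[u]\|_p+(1-s)\,[u-\Pi[u]]_{\Wsp}\le C\,[u]_{\Xsp}.
\end{equation}
\end{theorem}

Korn's second inequality and the constrained first inequality
\cite[Theorem 1.3 and Corollary 1.4]{MS} follow in a few lines.

\begin{corollary}\label{cor}
Let $1\le p\le\infty$ and $s\in(0,1)$. Put $\beta=1$ if $1<p<\infty$, and
$\beta=(1-s)^{-1}$ otherwise.
\begin{enumerate}
\item[\textbf{(a)}] For all $u\in L^p(\Omega;\R^n)$,
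\[
 [u]_{\Wsp}\le C(n,p,\Omega)\big(\beta\,[u]_{\Xsp}+(1-s)^{-1/p}\|u\|_p\big).
\]
Hence the spaces $\Xsp(\Omega)$ and $\Wsp(\Omega;\R^n)$ coincide and their norms are
equivalent.
\item[\textbf{(b)}] If $V$ is a closed subspace of $\Xsp(\Omega)$ with
$V\cap\cR=\{0\}$, then $\|u\|_{\Wsp}\le C(n,p,s,\Omega,V)\,[u]_{\Xsp}$ for all $u\in V$.
\end{enumerate}
\end{corollary}

For fixed $s$ and $1<p<\infty$, the fractional Korn inequality was proved on $\R^n$ by
Scott and Mengesha \cite{SM}, on domains with $C^1$ boundary or small Lipschitz constant
by Harutyunyan, Mengesha, Mikayelyan and Scott \cite{HMMS}, and on uniform domains by
Acosta, Drelichman, Dur\'an, L\'opez-Garc\'ia and Ojea \cite{ADDLO}. More general kernels
and nonlinear rigidity estimates, for $1\le p<\infty$, are treated by Scott \cite{Scott}
on Lipschitz domains, and by Harutyunyan \cite{H} and Harutyunyan and Mikayelyan
\cite{HM} on uniform domains. The constants in these works are allowed to depend on $s$,
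or on the kernel. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is
the one in \cite{MS}.

\subsection{The method and its relation to earlier proofs}

The proof in \cite{MS} starts on a ball. An unweighted estimate is obtained by
contradiction, from a compact integral operator and a description of the null space. It
is then adapted to the boundary and localized at each dyadic scale, with separate
arguments for $1<p<\infty$, for $p=1$ and for $p=\infty$. For finite $p$, the result is
carried to $\Omega$ by Whitney chains in bi-Lipschitz images of balls, a comparability
theorem for truncated seminorms, and a final gluing.

We keep the outline that Mengesha and Scott use on the ball. Three ideas are theirs: to
apply the classical inequality to a smooth approximation at each scale, to telescope over
scales at the endpoints, and to normalize by a projection that is bounded on $L^1$. The
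simplification comes from the identity \eqref{eq:I} below. It supplies the projection,
the smooth approximation and all the error estimates, directly on $\Omega$ and for all $p$
at once. None of the steps listed in the previous paragraph is then needed.

The identity is an averaged form of the familiar computation which shows that $S\equiv0$
forces $u\in\cR$ \cite[Proposition 1.2]{TM}. Finite-difference forms of that computation,
with error terms, appear in \cite[Section 2.4]{MS} for $p=\infty$, and inside a
compactness argument in \cite[Section 3.1]{HM}. Mollifiers supported in cones are a
standard tool in integral representations of Sobolev functions; see \cite{Smith}.

The only result we quote is \eqref{eq:Korn}. We use it on $\Omega$, whereas \cite{MS}
uses it on a ball. It enters once, to make the constant in Theorem~\ref{thm:main} uniform
as $s\to1$, and it is itself the limit of that theorem \cite[Section 3]{MS}. It is not
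used for Theorem~\ref{thm:end}, which already gives the fractional inequality on every
Lipschitz domain for every $s$ and $p$.

Section~\ref{sec:formula} contains the identity and the definition of $\Pi$. The two
theorems are proved in Section~\ref{sec:proof} and the corollary in
Section~\ref{sec:cor}. For completeness, Appendix~\ref{app} recalls a short classical
proof of \eqref{eq:Korn}.

\section{A representation formula and the projection operator}\label{sec:formula}

A dilation of $\Omega$ changes each term in the statements above by a factor that is
bounded above and below independently of $s$. We therefore assume that
$\operatorname{diam}\Omega\le1$. In this section and the next, $1\le p\le\infty$, the
field $u\in L^p(\Omega;\R^n)$ is defined at every point, and $C$ depends only on $n$, $p$
and $\Omega$. Our conventions are $(a\otimes b)_{ij}=a_ib_j$ and
$(\nabla v)_{ij}=\partial_jv_i$.

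For $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi=1$, set
\[
 A_\varphi:=\int_\Omega\nabla\varphi(y)\otimes u(y)\dd y,\qquad
 b_\varphi:=-\int_\Omega\big(u(y)\cdot y\big)\nabla\varphi(y)\dd y .
\]

\begin{lemma}\label{lem:id}
Let $\varphi,\chi\in C_c^\infty(\Omega)$ have integral $1$. Then
\begin{align}
 u(z)&=A_\varphi z+b_\varphi+\int_\Omega S(z,y)\nabla\varphi(y)\dd y
 \qquad\text{for every } z\in\Omega, \label{eq:I}\\
 A_\varphi+A_\chi^\top&=\int_\Omega\int_\Omega
 S(z,y)\,\nabla\varphi(y)\otimes\nabla\chi(z)\dd y\dd z. \label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
Integration by parts and the definitions give, respectively,
\[
 \int_\Omega\big(u(z)\cdot(z-y)\big)\nabla\varphi(y)\dd y=u(z),\qquad
 \int_\Omega\big(u(y)\cdot(z-y)\big)\nabla\varphi(y)\dd y=A_\varphi z+b_\varphi .
\]
Subtracting yields \eqref{eq:I}. Now take the tensor product of \eqref{eq:I} with
$\nabla\chi(z)$ and integrate in $z$. Since $\int u\otimes\nabla\chi=A_\chi^\top$ and
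$\int(A_\varphi z+b_\varphi)\otimes\nabla\chi(z)\dd z=-A_\varphi$, the result is
\eqref{eq:II}.
\end{proof}

Fix one function $\zeta\in C_c^\infty(\Omega)$ with integral $1$, and define
\[
 \Pi[u](z):=\tfrac12\big(A_\zeta-A_\zeta^\top\big)z+b_\zeta .
\]
This is a linear map into $\cR$, and \eqref{eq:Pibound} is clear. By \eqref{eq:I},
\[
 u(z)-\Pi[u](z)=\tfrac12\big(A_\zeta+A_\zeta^\top\big)z
 +\int_\Omega S(z,y)\nabla\zeta(y)\dd y .
\]
Put $g_0(z):=\int_\Omega|S(z,y)|\dd y$. By \eqref{eq:II}, the right-hand side is at most
$C\|g_0\|_1+Cg_0(z)$ in absolute value. Hence
\begin{equation}\label{eq:Poincare}
 \|u-\Pi[u]\|_p\le C\|g_0\|_p .
\end{equation}
If $u\in\cR$, then $S=0$ and so $\Pi[u]=u$. Thus $\Pi$ is a projection onto $\cR$.

\section{Fractional Korn's first inequality on Lipschitz domains}\label{sec:proof}

\subsection{Estimates at a single scale}\label{subsec:scale}

We apply Lemma~\ref{lem:id} to mollifiers that point into $\Omega$. For each
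$x_0\in\overline\Omega$ there are an open neighborhood $U$ of $x_0$ and an open ball
$B\subset B(0,1)$ such that
\begin{equation}\label{eq:cone}
 x+th\in\Omega\qquad\text{for all } x\in U\cap\Omega,\ h\in B,\ 0\le t\le1 .
\end{equation}
Indeed, take $U=B(x_0,\delta)$ with $\delta$ small. If $x_0\in\Omega$, take
$B=B(0,\delta)$. If $x_0\in\partial\Omega$ and $\Omega$ is given near $x_0$ by
$x_n>\gamma(x')$, with $\gamma$ an $L$-Lipschitz function, take any ball $B$ inside the
cone $\{|h|<\delta,\ h_n>L|h'|\}$.

Choose finitely many such pairs $(U_\ell,B_\ell)$ with
$\overline\Omega\subset\bigcup_\ell U_\ell$. Choose $\theta_\ell\in C_c^\infty(U_\ell)$
with $\sum_\ell\theta_\ell=1$ on $\Omega$, and $\eta_\ell\in C_c^\infty(B_\ell)$ with
$\int\eta_\ell=1$. For integers $k\ge0$ put
\[
 r_k:=2^{-k},\qquad
 \varphi_k(x,y):=\sum_\ell\theta_\ell(x)\,r_k^{-n}\,\eta_\ell\Big(\frac{y-x}{r_k}\Big).
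\]
By \eqref{eq:cone}, for each $x\in\Omega$ the function $\varphi_k(x,\cdot)$ belongs to
$C_c^\infty(\Omega)$ and has integral $1$. Moreover,
\begin{equation}\label{eq:phi}
 \operatorname{supp}\varphi_k\subset\{|x-y|<r_k\},\qquad
 |\nabla_y\varphi_k|\le Cr_k^{-n-1},\qquad
 |\nabla_x\nabla_y\varphi_k|\le Cr_k^{-n-2}.
\end{equation}
Let $A_k(x)$ and $b_k(x)$ be given by the formulas for $A_\varphi$ and $b_\varphi$ with
$\varphi=\varphi_k(x,\cdot)$. They are smooth functions of $x\in\R^n$. Define
\[
 v_k(x):=A_k(x)x+b_k(x),\qquad
 g_k(x):=r_k^{-n-2}\int_{\Omega\cap B(x,2r_k)}|S(x,y)|\dd y,\qquad
 \eps_k:=\|g_k\|_p .
\]
Thus $v_k$ is a smooth approximation of $u$, and $g_k$ measures the strain at scale $r_k$.
For $k=0$ this agrees with the earlier definition of $g_0$.

\begin{lemma}\label{lem:scale}
Let $k\ge0$ and $j\in\{k,k+1\}$, and let $x,z\in\Omega$ with $|x-z|<r_k$. Then
\begin{align}
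 |u(z)-u(x)|&\le Cr_k\big(|A_k(x)|+g_k(x)+g_k(z)\big), \label{eq:a}\\
 \|A_j+A_k^\top\|_p&\le C\eps_k, \label{eq:b}\\
 \|u-v_k\|_p+\|\nabla v_k-A_k\|_p&\le C\eps_k. \label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:I}, for all $x,z\in\Omega$,
\begin{equation}\label{eq:master}
 u(z)=A_j(x)z+b_j(x)+w_j(x,z),\qquad
 w_j(x,z):=\int_\Omega S(z,y)\nabla_y\varphi_j(x,y)\dd y .
\end{equation}
If $|x-z|<r_k$, then $B(x,r_j)\subset B(z,2r_k)$, so \eqref{eq:phi} gives
\begin{equation}\label{eq:w}
 |w_j(x,z)|\le Cr_k\,g_k(z),\qquad |\nabla_xw_j(x,z)|\le Cg_k(z).
\end{equation}
Since $u(z)-u(x)=A_k(x)(z-x)+w_k(x,z)-w_k(x,x)$, we obtain \eqref{eq:a}.

Next, \eqref{eq:II}, \eqref{eq:phi} and \eqref{eq:w} give
\[
 |A_j(x)+A_k(x)^\top|
 =\Big|\int_\Omega w_j(x,z)\otimes\nabla_z\varphi_k(x,z)\dd z\Big|
 \le Cr_k^{-n}\int_{\Omega\cap B(x,r_k)}g_k(z)\dd z ,
\]
and \eqref{eq:b} follows from Young's convolution inequality.

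Finally, $|u(x)-v_k(x)|=|w_k(x,x)|\le Cg_k(x)$. Keep $z$ fixed and differentiate
\eqref{eq:master}, with $j=k$, in $x_i$. The left-hand side does not depend on $x$, so
\[
 (\partial_iA_k)(x)\,z+\partial_ib_k(x)=-\partial_{x_i}w_k(x,z).
\]
At $z=x$ the left-hand side is the $i$th column of $\nabla v_k(x)-A_k(x)$. Hence
$|\nabla v_k-A_k|\le Cg_k$ in $\Omega$ by \eqref{eq:w}, which proves \eqref{eq:c}.
\end{proof}

\subsection{Summation over scales}

Put $a_k:=\|A_k\|_p$. For a sequence $c=(c_k)_{k\ge0}$, let $N(c)$ denote the $\ell^p$
norm of $(r_k^{1-s}c_k)_{k\ge0}$.

\begin{lemma}\label{lem:sum}
For all $s\in(0,1)$,
\[
 N(\eps)\le C[u]_{\Xsp}\qquad\text{and}\qquad [u]_{\Wsp}\le C\big(N(a)+N(\eps)\big).
\]
\end{lemma}

\begin{proof}
Let $p<\infty$ and $q:=n+p+sp$, so that $1\le q\le n+2p$. By H\"older's inequality,
\[
 g_k(x)^p\le Cr_k^{-n-2p}\int_{\Omega\cap B(x,2r_k)}|S(x,y)|^p\dd y .
\]
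Therefore
\[
 N(\eps)^p\le C\int_\Omega\int_\Omega|S(x,y)|^p
 \sum_{k:\,2r_k>|x-y|}r_k^{-q}\dd y\dd x\le C[u]_{\Xsp}^p,
\]
because the geometric sum is at most $2\,(2/|x-y|)^q$.

Every pair of distinct points $x,z\in\Omega$ lies in exactly one of the shells
$r_k/2\le|x-z|<r_k$, $k\ge0$. So \eqref{eq:a} gives
\begin{align*}
 [u]_{\Wsp}^p&\le C\sum_{k\ge0}r_k^{(1-s)p-n}\int_\Omega\int_{\Omega\cap B(x,r_k)}
 \big(|A_k(x)|^p+g_k(x)^p+g_k(z)^p\big)\dd z\dd x\\
 &\le C\sum_{k\ge0}r_k^{(1-s)p}\big(a_k^p+\eps_k^p\big).
\end{align*}

If $p=\infty$, then $\eps_k\le Cr_k^{s-1}[u]_{\mathcal X^{s,\infty}}$ by the definition of
$g_k$. Also, by \eqref{eq:a}, we have $|u(z)-u(x)|/|x-z|^s\le Cr_k^{1-s}(a_k+\eps_k)$
almost everywhere on the $k$th shell.
\end{proof}

Replacing $u$ by $u-\Pi[u]$ does not change $S$. In the two proofs below we may therefore
assume that $\Pi[u]=0$.

\subsection{The case \texorpdfstring{$1<p<\infty$}{1<p<infinity}}

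\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k\ge0$. By \eqref{eq:c} and \eqref{eq:b} with $j=k$, we have
$\|e(v_k)\|_p\le C\eps_k$. The classical inequality \eqref{eq:Korn} provides
$\psi\in\cR$ with $\|v_k-\psi\|_{W^{1,p}(\Omega)}\le C\eps_k$. Using \eqref{eq:c} again,
\[
 \|u-\psi\|_p+\|A_k-\nabla\psi\|_p\le C\eps_k .
\]
Since $\psi=\Pi[\psi-u]$, it follows from \eqref{eq:Pibound} that
$\|\psi\|_{\aff}\le C\eps_k$. Hence
\[
 \|u\|_p+a_k\le C\eps_k\qquad\text{for every } k\ge0 .
\]
Raise this to the power $p$, multiply by $r_k^{(1-s)p}$ and sum over $k$. Because
\[
 \sum_{k\ge0}r_k^{(1-s)p}=\frac1{1-2^{-(1-s)p}}\ge\frac1{(1-s)p},
\]
we obtain $(1-s)^{-1}\|u\|_p^p+N(a)^p\le CN(\eps)^p$. Lemma~\ref{lem:sum} now gives
\eqref{eq:main}.
\end{proof}

\subsection{The cases \texorpdfstring{$p=1$ and $p=\infty$}{p=1 and p=infinity}}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The argument works for every $p\in[1,\infty]$. By \eqref{eq:Poincare},
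$\|u\|_p\le C\eps_0\le CN(\eps)$. Since $|A_0(x)|\le C\|u\|_1$, we also have
$a_0\le C\eps_0$. Writing
\[
 A_{k+1}-A_k=\big(A_{k+1}+A_k^\top\big)-\big(A_k+A_k^\top\big),
\]
we see from \eqref{eq:b} that $a_{k+1}\le a_k+C\eps_k$. Thus
$a_k\le C\sum_{j=0}^k\eps_j$, that is,
\[
 r_k^{1-s}a_k\le C\sum_{j=0}^k2^{-(k-j)(1-s)}\,r_j^{1-s}\eps_j .
\]
Now $\sum_{m\ge0}2^{-m(1-s)}\le2/(1-s)$, since $1-2^{-t}\ge t/2$ for $t\in[0,1]$. Young's
inequality for sequences therefore gives $(1-s)N(a)\le CN(\eps)$, and
Lemma~\ref{lem:sum} yields \eqref{eq:end}.
\end{proof}

\section{Proofs of the second and the constrained inequalities}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) For $\psi\in\cR$, the bound $|\psi(x)-\psi(y)|\le\|\psi\|_{\aff}|x-y|$ gives
$[\psi]_{\Wsp}\le C(1-s)^{-1/p}\|\psi\|_{\aff}$. Write $u=(u-\Pi[u])+\Pi[u]$. Apply
Theorem~\ref{thm:main} or Theorem~\ref{thm:end} to the first term, and this bound together
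with \eqref{eq:Pibound} to the second. The equivalence of the norms follows because
$[u]_{\Xsp}\le[u]_{\Wsp}$.

(b) Here $C$ may also depend on $s$ and $V$. By (a), $V$ is closed in $\Wsp(\Omega;\R^n)$.
So the $\Wsp$-distance to $V$ is a norm on the finite-dimensional space $\cR$, and it is
equivalent there to $\|\cdot\|_{\Wsp}$. For $u\in V$ this gives
$\|\Pi[u]\|_{\Wsp}\le C\|\Pi[u]-u\|_{\Wsp}$. By Theorem~\ref{thm:end},
$\|u\|_{\Wsp}\le C\|u-\Pi[u]\|_{\Wsp}\le C[u]_{\Xsp}$.
\end{proof}

\appendix
\section{The classical inequality}\label{app}

We used \eqref{eq:Korn} only for $v\in C^\infty(\R^n;\R^n)$. We recall the well-known proof
by singular integrals (compare \cite{Smith}), to show that it too needs no chaining
argument. Let $1<p<\infty$, and let $U_\ell$, $B_\ell$ and $\eta_\ell$ be as in
Section~\ref{subsec:scale}. For $x\in U_\ell\cap\Omega$ and $0\le t\le1$, put
\[
 G_t(x):=\int\eta_\ell(h)\,\nabla v(x+th)\dd h .
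\]
Then $G_0=\nabla v$, and $|G_1|\le C\|v\|_1$ by integration by parts and \eqref{eq:cone}.
Differentiate in $t$, insert the identity
$\partial_j\partial_kv_i=\partial_je(v)_{ik}+\partial_ke(v)_{ij}-\partial_ie(v)_{jk}$, and
integrate by parts in $h$. Each entry of $t\,\partial_tG_t(x)$ becomes a finite sum of
terms $\int m(h)f(x+th)\dd h$. Here $f$ is an entry of $e(v)\mathbf 1_\Omega$, and $m$ has
the form $\pm\partial_i(h_k\eta_\ell)$, so that $m\in C_c^\infty(B_\ell)$ and $\int m=0$.
For $0<\delta<1$, each entry of $G_1-G_\delta$ is thus a finite sum of convolutions
$K_\delta*f$, where
\[
 K_\delta(z):=\int_\delta^1t^{-n-1}m(-z/t)\dd t .
\]
Since $|\widehat m(\xi)|\le C\min\{|\xi|,|\xi|^{-1}\}$ and $m$ is supported in the unit
ball, we have $|\widehat{K_\delta}|\le C$ and $|\nabla K_\delta(z)|\le C|z|^{-n-1}$,
uniformly in $\delta$. By the Calder\'on--Zygmund theorem
\cite[Chapter II, Theorem 1]{Stein}, these two bounds imply
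$\|K_\delta*f\|_{L^p(\R^n)}\le C\|f\|_{L^p(\R^n)}$. Letting $\delta\to0$ and summing over
$\ell$, we find
\begin{equation}\label{eq:Korn2}
 \|\nabla v\|_p\le C\big(\|e(v)\|_p+\|v\|_p\big).
\end{equation}
If \eqref{eq:Korn} failed for smooth fields, there would be smooth $v^{(i)}$ with
$\Pi[v^{(i)}]=0$, $\|v^{(i)}\|_{W^{1,p}(\Omega)}=1$ and $\|e(v^{(i)})\|_p\to0$. By
Rellich's theorem and \eqref{eq:Korn2}, a subsequence would converge in $W^{1,p}$ to a
field $v$ of norm $1$ with $e(v)=0$. As $\Omega$ is connected, $v\in\cR$. Then
$v=\Pi[v]=0$, a contradiction.

\begin{thebibliography}{99}

\bibitem{ADDLO}
G.~Acosta, I.~Drelichman, R.~Dur\'an, F.~L\'opez-Garc\'ia and I.~Ojea,
\emph{The fractional Korn inequality on uniform domains and new Korn inequalities for
truncated seminorms}, arXiv:2601.08096 (2026).

\bibitem{DRS}
L.~Diening, M.~R\r{u}\v{z}i\v{c}ka and K.~Schumacher,
\emph{A decomposition technique for John domains},
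Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

\bibitem{H}
D.~Harutyunyan,
\emph{Singularity removal in nonlocal operator inequalities on uniform domains:
A $(Q,1)\Rightarrow(\Omega,\rho)$ theorem}, arXiv:2610.39437 (2026).

\bibitem{HMMS}
D.~Harutyunyan, T.~Mengesha, H.~Mikayelyan and J.~M.~Scott,
\emph{Fractional Korn's inequalities without boundary conditions},
arXiv:2302.14588 (2023).

\bibitem{HM}
D.~Harutyunyan and H.~Mikayelyan,
\emph{On nonlocal geometric rigidity estimates in bounded uniform domains},
arXiv:2611.08888 (2026).

\bibitem{MS}
T.~Mengesha and J.~M.~Scott,
\emph{Consistency in fractional Korn's inequalities on Lipschitz domains},
arXiv:2610.33325 (2026).

\bibitem{Scott}
J.~M.~Scott,
\emph{Nonlocal geometric rigidity inequalities and the justification of linearized
peridynamics}, arXiv:2610.28268 (2026).

\bibitem{SM}
J.~Scott and T.~Mengesha,
\emph{A fractional Korn-type inequality}, arXiv:1808.02133 (2018).

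\bibitem{Smith}
K.~T.~Smith,
\emph{Formulas to represent functions by their derivatives},
Math. Ann. \textbf{188} (1970), 53--77.

\bibitem{Stein}
E.~M.~Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{TM}
R.~Temam and A.~Miranville,
\emph{Mathematical Modeling in Continuum Mechanics}, 2nd ed.,
Cambridge University Press, 2005.

\end{thebibliography}

\end{document}
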